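\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\tw}{\tilde\omega}

\title{Integrable equations of Camassa--Holm type\\ of arbitrary degree and order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study equations $(1-D^2)u_t=F$, where $F$ is a homogeneous differential polynomial of arbitrary degree and order. We assume that constants are solutions and that neither factor of $1-D^2$ cancels in the linearization at $u=1$. We prove that such an equation has a quasi-local higher symmetry if and only if it is one of six: the Camassa--Holm equation, the Degasperis--Procesi equation or one of its two potential forms, the Novikov equation, or the modified Camassa--Holm equation. Thus, for this class, the list found by V.~Novikov within a finite ansatz is complete, and there are no integrable equations of degree four or higher. The assumption on the linearization cannot be dropped: in every degree we construct two linearizable equations in which one factor cancels.

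{\bf MSC classes:} 37K10, 37K05, 35Q53, 35B06
\end{abstract}

\section{Introduction}

An example shows what the problem is about. The Camassa--Holm equation \cite{ch,ff} is
\begin{equation}\label{ch0}
m_t=um_x+2u_xm,\qquad m=u-u_{xx}.
\end{equation}
It is not an evolution equation, because $u$ is recovered from $m$ by inverting $1-D^2$, where $D$ is the total derivative in $x$. Nevertheless it commutes with a hierarchy of local flows. The first of them is the equation of Harry Dym type
\begin{equation}\label{hd}
m_\tau=(D-D^3)\,m^{-1/2}.
\end{equation}
The inversion of $1-D^2$ leaves two traces. First, the linearization of \eqref{ch0} at $u=1$ has solutions $e^{kx+\omega(k)t}$ with $\omega=k+2k/(1-k^2)$, and this function has poles at $k=\pm1$. Second, $m$ determines $u$ only up to multiples of $e^{x}$ and $e^{-x}$. Differentiating \eqref{ch0} in these two directions gives the flows $e^{\pm x}(m_x\pm2m)$. They commute with \eqref{hd}, and together with $m_x$ they span $\mathfrak{sl}_2$.

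We show that these two observations suffice to classify the integrable equations
\begin{equation}\label{eq}
(1-D^2)u_t=F(u,u_x,u_{xx},\dots)
\end{equation}
in which $F$ is a homogeneous polynomial and both poles are present.

The problem of describing all integrable equations \eqref{eq} is posed in \cite{nov}. Mikhailov and Novikov \cite{mn} proved that $m_t=um_x+\beta u_xm$, $\beta\ne0$, is integrable only for $\beta=2$ and for $\beta=3$, the Degasperis--Procesi equation \cite{dp,dhh}; see also \cite{iv}. Novikov \cite{nov} treated quadratic and cubic $F$ with at most five derivatives in each monomial, together with a potential version of the quadratic case. His list contains the equation that now bears his name \cite{hw} and the modified Camassa--Holm equation \cite{fo,fu,or,qi}. The method is to compute the first terms of a formal recursion operator for an ansatz with finitely many constants. It was later applied to two-component systems and to equations of short pulse type \cite{hnw2,hnw}.

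Many families of higher degree have been proposed since, see \cite{asf,argb,ar}. As far as we know, their integrability has been examined only one family at a time, as in \cite{gs}, and no bound on the degree or the order of an integrable equation \eqref{eq} was available. For evolution equations, classification in all orders goes back to Sanders and Wang \cite{sw}; see \cite{mnw} for recent results on systems.

Let us recall the language of the perturbative symmetry approach \cite{mn,nov}, which rests on the symbolic representation \cite{gd,sw} and on quasi-local extensions \cite{my}. Throughout, $F$ is a differential polynomial with constant complex coefficients, homogeneous of degree $d\ge2$ and without the monomial $u^d$. We put
$$
\nu=d-1,\qquad u=1+w .
$$
If $P$ is a differential polynomial in $w$, its $j$-th \emph{symbol} $P_j(k_1,\dots,k_j)$ is the coefficient of $\varepsilon_1\cdots\varepsilon_j\,e^{(k_1+\dots+k_j)x}$ in the value of $P$ at $w=\sum\varepsilon_ie^{k_ix}$. Write $k_S=\sum_{i\in S}k_i$. A \emph{quasi-local series} is a sequence $P=(P_j)_{j\ge1}$ of symmetric rational functions whose denominators are products of factors $1\pm k_S$. This includes all formal series built from $w$ by products, $D$ and $(1-D^2)^{-1}$. The derivative of $P$ along the flow $w_\tau=G$ has symbols
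\begin{equation}\label{der}
G(P)_j=\sum_{\emptyset\neq S\subset\{1,\dots,j\}}P_{j-|S|+1}\big(k_S,(k_i)_{i\notin S}\big)\;G_{|S|}\big((k_i)_{i\in S}\big),
\end{equation}
and two flows commute if $G(P)=P(G)$.

A \emph{symmetry} of \eqref{eq} is a quasi-local series $G$ commuting with $(1-D^2)^{-1}F$. Its \emph{dispersion law} is $\Omega=G_1$. Its \emph{order} is $\deg\Omega$, the degree of the numerator minus that of the denominator. The dispersion law of the equation itself is
$$
\omega(k)=\frac{\tw(k)}{1-k^2},\qquad \tw=F_1,\qquad \omega(0)=0 .
$$
A symmetry is \emph{higher} if $\deg\Omega>\max(1,\deg\omega)$. A local symmetry that is analytic at $u=1$ and vanishes there is a symmetry in this sense, by Taylor expansion. We call \eqref{eq} \emph{non-degenerate} if $\tw(1)\ne0$ and $\tw(-1)\ne0$.

Section \ref{main} contains the results and two examples. Theorem \ref{t1} bounds the order of the equation and restricts its dispersion law. Its proof studies the curve on which the dispersion laws of all symmetries are additive; such curves go back to Zakharov and Schulman \cite{zs}. Theorem \ref{t2} is the classification. Its proof differentiates the equation with respect to its nonlocal variables, a standard operation \cite{kv}, and shows that the resulting flows are determined by their values at $u=1$. Theorem \ref{t3} gives degenerate integrable equations of every degree. The proofs occupy Sections \ref{p1}--\ref{p3}, and the Appendix collects some facts on differential polynomials.

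\section{Main results of the paper}\label{main}

We first describe what a single higher symmetry implies.

\begin{Theorem}\label{t1}
Let a non-degenerate equation \eqref{eq} have a higher symmetry of order $N$. Then:
\begin{enumerate}
\item $F$ depends only on $u,u_x,u_{xx},u_{xxx}$.
\item After a rescaling of $t$, $\ \omega=ck+\dfrac{k}{1-k^2}$, where $c$ is real and $\frac15\le c\le\frac12$.
\item There is a symmetry $u_\tau=g$ of order $N$ whose homogeneous components are differential polynomials in $m-1$ and whose dispersion law is odd.
\end{enumerate}
\end{Theorem}

The main result is the following.

\begin{Theorem}\label{t2}
A non-degenerate equation \eqref{eq} has a higher symmetry if and only if, up to a rescaling of $t$ and the reflection $x\to-x$, it is one of the equations
\begin{align}
m_t&=um_x+2u_xm,\label{e1}\\
m_t&=um_x+3u_xm,\label{e2}\\
m_t&=D(2+D)\big(2u-u_x\big)^2,\label{e3}\\
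m_t&=D\big(4u-u_{xx}\big)^2,\label{e4}\\
m_t&=u^2m_x+3uu_xm,\label{e5}\\
m_t&=D\big((u^2-u_x^2)\,m\big).\label{e6}
\end{align}
\end{Theorem}

The ``if'' part is known. All six equations appear in \cite[Section 3]{nov}, where they are shown to have infinite hierarchies of symmetries. The first higher symmetries $u_\tau=G$ are, respectively,
\begin{gather*}
Dm^{-1/2},\qquad D(4-D^2)m^{-2/3},\qquad D(2+D)(2m-m_x)^{-2/3},\\
D(4m-m_{xx})^{-2/3},\qquad m^{-5/3}D(4-D^2)m^{-2/3},\qquad Dm^{-2}.
\end{gather*}
What is new is that there are no other equations, in any degree or order. In particular, in this class one higher symmetry implies infinitely many.

\begin{Corollary}\label{c1}
Let \eqref{eq} be invariant under $(x,t)\to(-x,-t)$, and let $\omega$ not be a polynomial. If the equation has a higher symmetry, then up to a rescaling of $t$ it is one of \eqref{e1}, \eqref{e2}, \eqref{e4}, \eqref{e5}, \eqref{e6}.
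\end{Corollary}

With only one pole, the degree is no longer bounded.

\begin{Theorem}\label{t3}
Let $b=u-u_x$, let $\nu\ge1$ be an integer, and let $\Phi$ be one of the polynomials
\begin{align}
\Phi&=b^{\nu-1}\Big(bu_x+\big(u+2(\nu-1)u_x\big)b_x\Big),\tag{I}\\
\Phi&=b^{\nu-2}\big(2u+(\nu-2)u_x\big)\Big(bu_x+\big(u+(\nu-2)u_x\big)b_x\Big).\tag{II}
\end{align}
The equation $(1-D^2)u_t=(1+D)\Phi$ has degree $\nu+1$, and its dispersion law is proportional to $k(2-k)/(1-k)$. It has local symmetries of every order $N\ge2$ in case {\rm(I)} and of every odd order $N\ge3$ in case {\rm(II)}. Near $u=1$, a transformation of hodograph type takes $b_t=\Phi$ to the linear equation $A_{yt}=A$.
\end{Theorem}

\begin{Remark}
We do not classify the degenerate equations. They include all evolution equations $u_t=P$, multiplied by $1-D^2$. Nor do we claim that Theorem \ref{t3} exhausts the equations with one pole. $\blacksquare$
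\end{Remark}

\subsection{Example I: peakon equations of higher degree}

The following families, with an integer $j\ge1$, are studied in \cite{asf,ar,argb}:
\begin{align*}
m_t&=u^jm_x+\beta u^{j-1}u_xm\qquad(\beta\neq0),\\
m_t&=D\big((u^2-u_x^2)^jm\big),\\
m_t&=\tfrac12(j+1)(j+2)u^ju_x-\tfrac12j(j-1)u^{j-2}u_x^3-2ju^{j-1}u_xu_{xx}-u^ju_{xxx}.
\end{align*}
In each case $\tw$ is odd, and $\tw(1)$ equals $\beta$, $2j$ and $\frac12j(j+3)$ respectively. So Theorem \ref{t2} applies. The first family has a higher symmetry only for $(j,\beta)=(1,2),(1,3),(2,3)$, and the other two only for $j=1$. For the third family this complements \cite{gs}, where a bihamiltonian criterion is used.

\subsection{Example II: integrable equations of degree four}

For $\nu=1,2$ the families (I) and (II) give equations (17), (35) and (20), (34) of \cite{nov}, in the numbering of the arXiv version. For $\nu\ge3$ they appear to be new. For $\nu=3$ they read
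$$
b_t=b^3u_x+b^2(u+4u_x)b_x,\qquad b_t=b(2u+u_x)\big(bu_x+(u+u_x)b_x\big).
$$
By formula \eqref{GN} below, the first of these commutes with $u_\tau=b^{-5}b_x/(b+2b_x)$.

\section{Proof of Theorem \ref{t1}}\label{p1}

We use the variable $v=m-1=(1-D^2)w$. The equation becomes $v_t=V$, where $V_j=F_j/\prod(1-k_i^2)$ and the polynomials $F_j$ are the symbols of $F$ in $w$. A symmetry $G$ becomes $v_\tau=K$, with $K=(1-D^2)G$ expressed through $v$. Dispersion laws do not change.

Let $\cW$ be the space of dispersion laws of all symmetries; it contains $k$ and $\omega$. In this section we write
$$
n=\deg\omega,\qquad h=1-k^2,\qquad T=k^3-3k,\qquad s=k_1+k_2,\qquad p=k_1k_2,
$$
and $\la\Omega\ra=\Omega(s)-\Omega(k_1)-\Omega(k_2)$. By \eqref{der}, the quadratic part of $V(K)=K(V)$ is
\begin{equation}\label{quad}
K_2\,\la\omega\ra=V_2\,\la\Omega\ra .
\end{equation}
Define a function $\ell$ and an operator $L$ by
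$$
\ell=\frac{\nu\,\omega}{\omega'-\omega'(0)},\qquad L\Omega=\ell\cdot\big(\Omega'-\Omega'(0)\big).
$$
As $\omega$ has simple poles at $\pm1$, we have $\ell(\pm1)=0$ and $\ell'(\pm1)=-\nu$. We note for later use that
\begin{equation}\label{lc}
\omega=ck+\frac kh\quad\text{gives}\quad\omega'-\omega'(0)=-\frac{kT}{h^2},\qquad \ell=-\frac{\nu\,h(1+ch)}{T}.
\end{equation}

\begin{Lemma}\label{l1}
For every symmetry, $\Omega(0)=0$, $K_2(k,0)=L\Omega$ and $L\Omega\in\cW$. If $\ell/k\to\lambda\ne0$ as $k\to\infty$, then $\cW$ contains an element of degree $N$ whose pole order $r$ at each of the points $\pm1$ satisfies $r=0$ or $r\nu=N\lambda$.
\end{Lemma}

\begin{proof}
Let $E$ be the scaling flow $v_\tau=1+v$. It acts on symbols by $E(P)_j=P_{j+1}(k_1,\dots,k_j,0)+jP_j$. Homogeneity of $F$ means $E(V)-V=\nu V$, so $V_2(k,0)=\nu\omega(k)$. Setting $k_2=0$ in \eqref{quad} gives $\Omega(0)=0$. Differentiating \eqref{quad} in $k_2$ at $k_2=0$ gives $K_2(k,0)=L\Omega$. By the Jacobi identity $E(K)-K$ is a symmetry, and its dispersion law is $K_2(k,0)$.

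If $\ell\sim\lambda k$, then $L$ preserves the finite-dimensional space of elements of $\cW$ with degree at most $N$ and pole orders below a given bound. Decompose the dispersion law of the higher symmetry into generalized eigenvectors of $L$. One of them has degree $N$. Its leading term at infinity shows that its eigenvalue is $N\lambda$. If it has a pole of order $r$ at $1$ or $-1$, the leading term there shows that the eigenvalue is $r\nu$.
\end{proof}

Write
\begin{equation}\label{psi}
\frac{V_2}{\la\omega\ra}=\frac{\psi}{k_1k_2\,\Gamma}
\end{equation}
with coprime polynomials $\psi$ and $\Gamma$.

\begin{Lemma}\label{l2}
The polynomial $\Gamma$ divides $s(s^2-p-3)$. Every $\Omega\in\cW$ satisfies $\la\Omega\ra=0$ on the curve $\Gamma=0$.
\end{Lemma}

\begin{proof}
Consider the symmetric polynomial $\Pi=(1-k_1^2)(1-k_2^2)(1-s^2)\la\omega\ra/p$. Since $\psi/\Gamma=(1-s^2)F_2/\Pi$, the polynomial $\Gamma$ divides $\Pi$. By non-degeneracy we have, up to non-zero constant factors,
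\begin{equation}\label{res}
\Pi\big|_{k_1=\pm1}=(k_2^2-1)(k_2\pm2),\qquad \Pi\big|_{s=\pm1}=p+2 .
\end{equation}
So $\Pi$ has no factors $1\pm k_i$, $1\pm s$ or $k_1-k_2$. It has no factor $k_i$ either, as $\omega$ is not linear. Hence $\Gamma$ is symmetric. By \eqref{quad} and the quasi-locality of $K_2$, every $\la\Omega\ra$ vanishes on $\Gamma=0$.

Fix $\Omega\in\cW$ of degree $N$. If $n\ge2$, then $\ell\sim\nu k/n$, and we take $\Omega$ from Lemma \ref{l1}, so that its pole orders are $0$ or $N/n$.

We claim that the coefficient of the highest power of $k_2$ in $\Gamma$ is constant. Otherwise the curve contains a sequence of points with $k_2\to\infty$, $k_1\to k_*\in\mathbb C$ and $k_1\ne0,\pm1$. If $k_*\ne\pm1$, then $\la\Omega\ra/k_1$ grows like $k_2^{N-1}$ along the sequence, which is impossible. Let $k_*=\pm1$. Then $\la\omega\ra=0$ forces $n\ge2$ and $(k_1-k_*)^{-1}\asymp k_2^{\,n-1}$. Now $\la\Omega\ra=0$ forces $\Omega$ to have a pole at $k_*$ of order $r$ with $r(n-1)=N-1$. Together with $rn=N$ this gives $N=n$, contrary to the definition of a higher symmetry.

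So we may take $\Gamma$ monic in $k_2$. By \eqref{res} its degree $e$ in $k_2$ is at most $3$. If $\Gamma$ depends only on $s$, then by \eqref{res} its roots are simple and lie in $\{2,0,-1\}\cap\{-2,0,1\}$, so $\Gamma=1$ or $\Gamma=s$. This covers $e\le1$.

Let $e=2$ and $\Gamma=s^2+\alpha s+\beta+\gamma p$ with $\gamma\ne0$. The restrictions to $s=\pm1$ give $\Gamma=s^2-1+\gamma(p+2)$. Then $\Gamma(1,k_2)=(k_2+2)(k_2+\gamma)$, so $\gamma=\pm1$. If $\gamma=1$, the curve has an asymptotic direction $k_1/k_2=\zeta$ with $\zeta=(\sqrt5-3)/2\in(-1,0)$. Along it, $\la\Omega\ra=0$ gives $(1+\zeta)^N-\zeta^N=1$. This is impossible because $(1+\zeta)^N+|\zeta|^N<1$. Hence $\Gamma=s^2-p-3$.

Let $e=3$. By \eqref{res}, $\Gamma$ coincides with $s(s^2-p-3)$ for $k_1=\pm1$. The difference is symmetric and of degree at most $2$ in $k_2$, so it equals $\gamma(1-k_1^2)(1-k_2^2)$. Then $\Gamma|_{s=1}=(p+2)(\gamma p-1)$, and \eqref{res} gives $\gamma=0$.
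\end{proof}

We record two consequences. Letting $k_2\to0$ in \eqref{psi} we get
\begin{equation}\label{lpsi}
\ell(k)=\frac{\psi(k,0)}{k\,\Gamma(k,0)},\qquad\text{where }\Gamma(k,0)\text{ divides }T .
\end{equation}
Next, \emph{if $\Gamma\ne1$, then all $\Omega\in\cW$ are odd}. This is clear if $s$ divides $\Gamma$. Suppose that $s^2-p-3$ divides $\Gamma$. On this conic $k_1,k_2$ and $k_3=-s$ are the three roots of an equation $k^3-3k=T$, in any order. So the sum $\Sigma=\Omega(k_1)+\Omega(k_2)+\Omega(k_3)$ equals $\Omega(k_i)+\Omega(-k_i)$ for each $i$. In particular, the triple $-k_1,-k_2,-k_3$ has the same sum $\Sigma$. Adding over $i$ gives $3\Sigma=2\Sigma$. Thus $\Omega$ is odd and
\begin{equation}\label{tr}
\operatorname{Tr}\Omega=0,
\end{equation}
where $\operatorname{Tr}$ is the trace of the cubic extension $\mathbb C(k)\supset\mathbb C(T)$.

\begin{Lemma}\label{l3}
We have $n\le1$.
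\end{Lemma}

\begin{proof}
Let $n\ge2$, so that $\ell\sim\nu k/n$. If $\Gamma=1$, then $k\ell$ is a quadratic polynomial. The conditions at $\pm1$ give $\ell=\nu h/(2k)\sim-\nu k/2$, a contradiction.

If $\Gamma\ne1$, then $\omega$ and $\ell$ are odd, and by \eqref{lpsi} $T\ell$ is an even quartic polynomial. The conditions at $\pm1$ and at infinity show that $\ell$ is given by \eqref{lc} with $c=-1/n$. Therefore $\omega$ and $\omega_c=ck+k/h$ both satisfy $Lf=\nu f$. The non-zero function $f=\omega-\omega'(0)\,\omega_c/(1+c)$ has $f(0)=f'(0)=0$, so $f'=(\nu/\ell)f$. But $\nu/\ell$ is regular at $0$, so $f=0$, a contradiction.
\end{proof}

This bounds the order of the linear part only. The next lemma excludes high derivatives in the nonlinear terms. Let $X_\pm$ be the derivations that commute with $D$ and satisfy $X_\pm x=0$, $X_\pm w=\frac12e^{\pm x}$. They annihilate $v$.

\begin{Lemma}\label{l4}
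The order of $F$ is at most three.
\end{Lemma}

\begin{proof}
Subtracting a multiple of $v_x$ from $V$, we may assume in this proof that $\omega$ is bounded at infinity. The Fr\'echet derivative $P_*$ has symbols $P_{j+1}(k_1,\dots,k_j,\eta)$. Expanding them at $\eta=\infty$, we regard $P_*$ as a pseudo-differential operator with quasi-local coefficients, $\eta$ standing for $D$. For the higher symmetry $K$, linearization of $V(K)=K(V)$ gives
\begin{equation}\label{lax}
V(K_*)-K(V_*)=[V_*,K_*].
\end{equation}

Suppose that $F$ has order at least four, so that $V_*$ has order at least two. Let $\sigma>0$ be the least number such that, for every $j\ge1$, the part of $V_*$ of degree $j$ has order at most $1+\sigma j$. Let $\partial_0$ be the linear flow $v_t=\omega(D)v$. It multiplies symbols by $\sum\omega(k_i)\neq0$. So \eqref{lax} shows, by induction on $j$, that the part of $K_*$ of degree $j$ has order at most $N+\sigma j$. Normalize $K$ and collect the terms of extremal order in $V_*$ and $K_*$:
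$$
\theta=\sum_{j=1}^{\nu}\theta_j\,\eta^{1+\sigma j}\neq0,\qquad \kappa=\eta^N+\sum_{j\ge1}\kappa_j\,\eta^{N+\sigma j}.
$$
The $\theta_j$ are differential polynomials in $w$. Since $N>1$, the term $K(V_*)$ does not contribute to the extremal part of \eqref{lax}, which is
\begin{equation}\label{dl}
\partial_0\kappa=\{\theta,\kappa\},\qquad \{f,f'\}=f_\eta\,Df'-f'_\eta\,Df .
\end{equation}
In degree $j$ it says that $\partial_0\kappa_j+ND\theta_j$ is bilinear in the $\theta_i$ and $\kappa_i$ with $1\le i<j$. In particular $\kappa\ne\eta^N$.

Take symbols with respect to $w$. The function $\sum\omega(k_i)$ has poles on $k_i=\pm1$ and vanishes identically on no hyperplane $k_S=\pm1$. By induction, the symbol of $\kappa_j$ is a polynomial divisible by $\prod(1-k_i^2)$. Let $e_\pm\ge1$ be the largest integers such that all these symbols are divisible by $\prod(1\mp k_i)^{e_\pm}$. By induction again, the symbols of the $\theta_j$ are divisible by $\prod(1\mp k_i)^{e_\pm-1}$. So in \eqref{dl} we may take $(1-D)^{e_+-1}(1+D)^{e_--1}w$ as the new $w$ and assume $e_\pm=1$.

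Now the $\kappa_j$ are differential polynomials in $v=(1-D^2)w$, and $\partial_\pm\kappa\ne0$ for the derivations $\partial_\pm\colon v\mapsto e^{\pm x}$. Since $\partial_0v=\tw(D)w$, applying $X_\pm$ to \eqref{dl} gives
\begin{equation}\label{dpm}
\partial_\pm\kappa=\{\theta_\pm,\kappa\},\qquad \theta_\pm=2X_\pm\theta/\tw(\pm1)\ne0 .
\end{equation}

\emph{Claim.} Let $\Theta=e^{\lambda x}\sum_{j\ge0}\Theta_j\eta^{\beta+\sigma j}$ be a finite sum, where $\beta>0$ and $\Theta_j$ is a differential polynomial in $w$ of degree $j$. If $\{\Theta,\kappa\}=0$, then $\Theta=0$.

Suppose that $\Theta\ne0$. Its lowest term is annihilated by $D$, so $\lambda=0$ and $\Theta_0\ne0$. The same argument, applied to the difference, shows that $\Theta=\Theta_0\kappa^{\beta/N}$. Hence $\partial_+\Theta=\{\theta_+,\Theta\}$. As $\partial_+$ lowers the degree, the terms of highest degree in $\theta_+$ and $\Theta$ commute. This contradicts Proposition \ref{a2} and proves the claim.

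By \eqref{dpm}, $X_+\theta_\pm$ and $X_-\theta_\pm$ commute with $\kappa$, so they vanish. Thus $\theta_\pm$ depend only on $x$, $\eta$ and the jets of $v$. Since $\partial_+$ and $\partial_-$ commute, \eqref{dpm} implies that $\partial_-\theta_+-\partial_+\theta_-+\{\theta_+,\theta_-\}$ commutes with $\kappa$, so it also vanishes. Then the terms of highest degree in $\theta_+$ and $\theta_-$ commute, which again contradicts Proposition \ref{a2}.
\end{proof}

This is the first statement of the theorem. We turn to the second.

By Lemmas \ref{l3} and \ref{l4}, $V_2/\la\omega\ra=O(k_1)$ as $k_1\to\infty$ with $k_2$ generic. So $\deg_{k_1}\psi\le\deg_{k_1}\Gamma+2$, and \eqref{lpsi} gives $\ell=O(k)$. By Lemma \ref{l3},
$$
\omega=ck+\frac{r_+k}{1-k}+\frac{r_-k}{1+k},\qquad r_\pm\ne0 .
$$
Suppose that $r_+\ne r_-$. Then $\omega$ is not odd, so $\Gamma=1$. Also $\omega''(0)\ne0$, so $\ell$ is regular at $0$. Thus $\ell$ is a non-zero polynomial of degree at most one vanishing at $\pm1$, which is absurd. So after rescaling $t$ we are in the situation \eqref{lc}.

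Let $c\ne\frac12,\frac13$. Then $\ell$ has poles at $\pm\sqrt3$, so the conic divides $\Gamma$ and \eqref{tr} holds on $\cW$. For $\Omega\in\cW$ put $P_\Omega=(\Omega'-\Omega'(0))/h$. Differentiating \eqref{tr} with respect to $T$, for $\Omega$ and for $k$, and using $T'=-3h$, we get $\operatorname{Tr}P_\Omega=0$. From $h^2(h+3)=4-T^2$ we obtain
$$
L\Omega=-\frac{\nu}{T}\Big(c\,(4-T^2)+(1-3c)h^2\Big)P_\Omega .
$$
Since $\operatorname{Tr}L\Omega=0$, also $\operatorname{Tr}(h^2P_\Omega)=0$. As $h^2\notin\mathbb C(T)$, these two conditions define a line over $\mathbb C(T)$, which is spanned by $P_\omega$. Since $k/h^2=(k-T)/(4-T^2)$, we conclude that
\begin{equation}\label{line}
\Omega'-\Omega'(0)\in\mathbb C(T)\,(k-T),\qquad L\Omega\in\mathbb C(T)\,\omega\qquad\text{for all }\Omega\in\cW .
\end{equation}
For the higher symmetry write $L\Omega=f(T)\omega$. The function $f(T)$ has degree $N-1>0$ in $k$. It is regular at $T=0$, because $\omega(\sqrt3)\ne0$. Apply the first relation in \eqref{line} to $f(T)\omega$. Using $T'\omega=-3\big((1-2c)k-cT\big)$ and $\omega'(0)=1+c$, we get
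$$
3(1-3c)\,Tf'(T)=(1+c)\big(f(T)-f(0)\big).
$$
If $f-f(0)$ has a zero of order $l\ge1$ at $T=0$, this gives $c=\frac{3l-1}{9l+1}\in[\frac15,\frac13)$. The second statement is proved.

Now $\ell\sim-\nu ck$ with $c>0$, so Lemma \ref{l1} provides a polynomial $\Omega_0\in\cW$ of degree $N$. Then $\Omega=L\Omega_0\in\cW$ is a polynomial of degree $N$ vanishing at $\pm1$. It is odd. Indeed, $\ell$ is odd and has a simple pole at $0$, so if the even part of $\Omega$ began with $k^{2j}$, then $L^j\Omega$ would not vanish at $0$.

Let $u_\tau=g$ be a symmetry with dispersion law $\Omega$, and let $g_j$ be its symbols with respect to $v$. Then $g_1=\Omega/h$ is a polynomial. Let $j\ge2$ and assume that $g_1,\dots,g_{j-1}$ are polynomials. Apply \eqref{der} to $V\big((1-D^2)g\big)=g(F)$, and put $\bar k=k_1+\dots+k_j$. We find that
$$
\Big((1-\bar k^2)\sum\omega(k_i)-\tw(\bar k)\Big)\,g_j
$$
has no poles except simple ones on $k_i=\pm1$. The factor in brackets has poles on $k_i=\pm1$ and vanishes identically on no hyperplane $k_S=\pm1$. As $g_j$ is quasi-local, it is a polynomial. Theorem \ref{t1} is proved.

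\section{Proof of Theorem \ref{t2} and Corollary \ref{c1}}\label{p2}

Fix the symmetry $u_\tau=g$, $m_\tau=K=(1-D^2)g$ just constructed. Its dispersion law $\Omega$ is an odd polynomial of degree $N\ge2$, with $\Omega(\pm1)=0$ and $K_2(k,0)=L\Omega\ne0$. By Theorem \ref{t1}, the non-zero roots of $\omega$ satisfy $3\le k^2\le6$. Hence
\begin{equation}\label{roots}
\tw(s)\ne0\quad\text{for all integers }s\ne0,\pm2 .
\end{equation}
Put $a=u+u_x$ and $b=u-u_x$. Then $a_x=a-m$, $b_x=m-b$, and $F$ is a polynomial in $a,b,m,m_x$. In these variables
$$
X_+=e^x\partial_a,\qquad X_-=e^{-x}\partial_b .
$$

Let $\cA\supset\cB\supset\cM$ be the rings of differential polynomials in $u$, in $b$ and in $m$, with coefficients in $\mathbb C[e^x,e^{-x}]$. An element $e^{sx}P$, with $P$ free of $x$, has \emph{weight} $s$. From now on ``degree'' means degree in $u$. We write $P(1)$ for the value at $u=1$, $x=0$. Thus
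$$
F_a(1)=-F_b(1)=\tfrac12\tw(1)\ne0 .
$$
We write $\int P$ for the class of $P$ modulo the kernel of the variational derivative $\delta/\delta u$. The derivation $\partial_\tau$ acts on the completions of the three rings at $u=1$.

Each $Z\in\cA$ defines a derivation $\cM\to\cA$ that commutes with $D$, annihilates $x$ and sends $m$ to $Z$. We call $Z$ a \emph{$\tau$-symmetry} if this derivation commutes with $\partial_\tau$, that is, if $\partial_\tau Z=K_*Z$. We call $\int P$ a \emph{$\tau$-integral} if $\int\partial_\tau P=0$.

\begin{Lemma}\label{m1}
\begin{enumerate}
\item $F$ is a $\tau$-symmetry, and $X_\pm$ preserve $\tau$-symmetries and $\tau$-integrals.
\item If $Z$ is a $\tau$-symmetry, then $\int e^{\pm x}Z$ are $\tau$-integrals.
\item If $Z$ is a $\tau$-symmetry and $\int P$ is a $\tau$-integral with $P\in\cM$, then $\int Z(P)$ is a $\tau$-integral.
\item Let $z\in\cB$ have weight one, and let $(1+D)z$ be a $\tau$-symmetry. Denote the derivation $b\mapsto z$ of $\cB$ also by $z$. If $\int P$ is a $\tau$-integral with $P\in\cB$, then so is $\int z(P)$.
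\end{enumerate}
\end{Lemma}

\begin{proof}
The first statement holds because $g$ is a symmetry and $X_\pm g=0$. For the second, $e^{\pm x}\partial_\tau Z=e^{\pm x}(1-D^2)Z(g)$ is a total derivative.

In the last two statements put $f=m$ and $f=b$ respectively. Since $\delta(\partial_\tau P)/\delta u=0$, the expression $\delta(\partial_\tau P)/\delta f$ is a linear combination of $e^{x}$ and $e^{-x}$. It can come only from the part of $\partial_\tau P$ that is linear in $f-1$, so it vanishes because $\Omega(\pm1)=0$. Hence $\partial_\tau P=DR$ with $R$ in the completed ring of $f$. It remains to apply $Z$ or $z$ to this equality. Here $z$ commutes with $\partial_\tau$, because $[\partial_\tau,z]b$ has weight one and is annihilated by $1+D$.
\end{proof}

\begin{Lemma}\label{m2}
\begin{enumerate}
\item Let $s\ne0$. A $\tau$-symmetry $Z$ of weight $s$ with $Z(1)=0$ is zero. A $\tau$-integral $\int P$ of weight $s$ with $\frac{\delta P}{\delta u}(1)=0$ is zero. In particular, two non-zero homogeneous $\tau$-symmetries, or $\tau$-integrals, of weight $s$ have the same degree.
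\item A homogeneous $\tau$-symmetry $Z(m,m_x)$ of weight zero is a constant multiple of $m_x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Z(1)=0$, and let $Z_j$ be the first non-zero symbol in the expansion of $e^{-sx}Z$ at $u=1$. The relation $\partial_\tau Z=K_*Z$ gives
$$
\Big(\Omega(s+k_1+\dots+k_j)-\sum\Omega(k_i)\Big)Z_j=0 .
$$
The first factor is non-zero unless $j=1$ and $s=0$. For a $\tau$-integral, $\gamma=\delta P/\delta u$ satisfies $\partial_\tau\gamma=-g_*^\dagger\gamma$, where the Fr\'echet derivative is taken with respect to $u$. As $\Omega$ is odd, this gives the same equation for the first symbol of $\gamma$. So for $s\ne0$ both spaces have dimension at most one.

For $Z(m,m_x)$ of weight zero, the linear part of $\partial_\tau Z=K_*Z$ is $Z(1)K_2(k,0)=0$, so $Z(1)=0$. By homogeneity the linear part of $Z$ is then $\alpha m_x$ with a constant $\alpha$. The argument above shows that $Z-\alpha m_x=0$.
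\end{proof}

The $\tau$-symmetries $X_+F\neq0$ and $X_+^2X_-F$ have weight one and different degrees. Hence $F_{aab}=0$, and likewise $F_{abb}=0$. So $X_+X_-F$ depends only on $m$ and $m_x$, and Lemma \ref{m2} gives
\begin{equation}\label{fab}
F_{ab}=\alpha m_x,\qquad\text{where }\alpha=0\text{ unless }d=3 .
\end{equation}

\begin{Lemma}\label{m3}
Let $\int P$ be a non-zero homogeneous $\tau$-integral of weight $s\ne0$ with $P\in\cM$. Then $s=\pm2$, $\ \int\frac{\delta P}{\delta m}F=0$ and $\alpha=0$.
\end{Lemma}

\begin{proof}
Put $\gamma=\delta P/\delta m$. By Lemma \ref{m2}, $\frac{\delta P}{\delta u}(1)=(1-s^2)\gamma(1)\ne0$. The $\tau$-integral $\int F(P)=\int\gamma F$ has weight $s$ and a degree different from that of $P$, so it is zero. Its variational derivative at $u=1$ gives $\gamma(1)\tw(-s)=0$, so $s=\pm2$ by \eqref{roots}. Finally, $0=X_+X_-\int\gamma F=\alpha\int\gamma m_x=-\alpha s\int P$.
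\end{proof}

Let $p\ge1$ and $q\ge1$ be the degrees of $F$ in $a$ and in $b$. The reflection $x\to-x$ preserves our assumptions and interchanges $p$ and $q$.

\begin{Lemma}\label{m4}
Let $p\ge2$. Then $p=2$, $\omega(2)=0$ and $d\le3$. Moreover, $Y=X_+^2F\in\cM$ equals $(1-D^2)y$ with $y\in\cA$ of weight two, and the derivation $u\mapsto y$ satisfies $y(F)=Y_*F$. If $d=3$, then $Y$ is proportional to $e^{2x}(m_x+3m)$.
\end{Lemma}

\begin{proof}
By \eqref{fab}, $Y=X_+^pF=e^{px}Q(m,m_x)$. It is a non-zero $\tau$-symmetry of degree $d-p$. By Lemma \ref{m3}, $\int e^xY=0$.

The $\tau$-integral $\int e^xF$ has weight one and degree $d$. It is non-zero, because $\tw(-1)\ne0$. The $\tau$-integral $X_+^2\int e^{-x}F$ has weight one and degree $d-2$, so it vanishes. Therefore $\int e^{-x}Y=0$ as well.

Write $e^{\pm x}Y=DR_\pm$ and $y=\frac12(e^{-x}R_+-e^xR_-)$. Then $y$ has weight $p$ and $(1-D^2)y=Y$. The derivation $u\mapsto y$ commutes with $\partial_\tau$, since $1-D^2$ is injective in weight $p$. Hence its commutator with $F$, namely $y(F)-Y_*F$, is a $\tau$-symmetry. It has the weight of $Y$ and a different degree, so it is zero. At $u=1$ this says $\tw(p)\,y(1)=0$. As $(1-p^2)y(1)=Y(1)\ne0$, we get $\tw(p)=0$, so $p=2$.

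By Proposition \ref{a1}, $\int e^{3x}Q=0$ makes $Q$ proportional to $(D+3)m^{d-2}$. If $d\ge4$, then $\int e^xQ=0$ also makes $Q$ proportional to $(D+1)m^{d-2}$, which is impossible.
\end{proof}

Up to the reflection, five cases remain.

\medskip
\textbf{Case 1: $p=q=1$, $d=2$.} After rescaling $t$,
$$
F=a(m+\mu_+m_x)+b(-m+\mu_-m_x)+f,\qquad f=c_1mm_x+c_2m_x^2 .
$$
The commutator of the $\tau$-symmetries $Y_\pm=X_\pm F\in\cM$ has the value $\mu_--\mu_+$ at $u=1$. By Lemma \ref{m2}, $\mu_+=\mu_-=\mu$, and so $F=2\mu um_x+2u_xm+f$. We have the $\tau$-integral $\int e^xY_+=(1-2\mu)\int e^{2x}m$.

Let $\mu\ne\frac12$. Applying $Y_+$ to $\int e^{2x}m$ gives $(1-3\mu)\int e^{3x}m$. By Lemma \ref{m3}, $\mu=\frac13$ and $\int e^{2x}F=0$. Now $F-f=\frac13D(4-D^2)u^2$, so
$$
0=\int e^{2x}f=\int e^{2x}(c_2m_x^2-c_1m^2).
$$
Thus $f=0$, and we obtain \eqref{e2}.

Let $\mu=\frac12$. Then $2Y_+=(1+D)z$ with $z=e^xm$. From $F-f=(1-D^2)(uu_x)+D(u^2+\frac12u_x^2)$ we get $\int e^xF=\int e^x(f-\frac12b^2)$. Apply $z$ to this $\tau$-integral twice. The term with $b$ disappears at the first step, since $e^{2x}bm=D(\frac12e^{2x}b^2)$. So Lemma \ref{m3} gives $z^2\int e^x(c_2m_x^2-\frac12c_1m^2)=0$. But
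$$
z\!\int\! e^{sx}m^2=(3-s)\!\int\! e^{(s+1)x}m^2,\qquad z\!\int\! e^{sx}m_x^2=\!\int\! e^{(s+1)x}\big((5-s)m_x^2-2(s+1)m^2\big).
$$
Hence $c_2=0$, then $c_1=0$, and we obtain \eqref{e1}.

\medskip
\textbf{Case 2: $p=2$, $d=2$.} In Lemma \ref{m4}, $y$ is a constant multiple of $e^{2x}$. So $F$ and $g$ are invariant under $u\to u+\varepsilon e^{2x}$, and they can be expressed through $U=u-\frac12u_x$. The equation $(1-D^2)U_t=(1-\frac12D)F$ for $U$ has the same dispersion law and the higher symmetry $(1-\frac12D)g$. It has $p=1$, because $1-\frac12D$ annihilates $e^{2x}$, and its $q$ is unchanged. If $q=2$, we repeat this step with $1+\frac12D$.

We arrive at Case 1 with $\omega(2)=0$, that is, at an equation whose right-hand side is proportional to $D(4-D^2)U^2$. The operators $2\pm D$ are injective in weight zero. Cancelling them, we obtain \eqref{e3} if $q=1$ and \eqref{e4} if $q=2$.

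\medskip
\textbf{Case 3: $p=2$, $d=3$.} Up to a common factor, $Y=e^{2x}(m_x+3m)$ and $y=-e^{2x}b$. The derivation $\mathcal D=e^{-2x}y-D$ acts on the coordinates $u,\ b,\ m,\ m_x+3m$ diagonally, with eigenvalues $-1,1,3,5$. The relation $y(F)=Y_*F$ means $\mathcal DF=3F$, so
$$
F=c_1u^2(m_x+3m)+c_2\,ubm+c_3b^3 .
$$
By the mirror image of Lemma \ref{m4}, $q\le2$, so $c_3=0$. By \eqref{fab}, $c_2=-3c_1$. We obtain \eqref{e5}.

\medskip
\textbf{Case 4: $p=q=1$, $\alpha\ne0$.} Here $d=3$, and after rescaling $t$
$$
F=ab\,m_x+aQ_++bQ_-+f,
$$
where $Q_\pm$ and $f$ depend only on $m,m_x$. Note that $bm_x+m^2=(D+2)(bm-\frac12b^2)$. Hence $\int e^xX_+F=\int e^{2x}(Q_+-m^2)$. This $\tau$-integral is zero by Lemma \ref{m3}, so $Q_+=m^2+\mu(mm_x+m^2)$ for a constant $\mu$. We have $1+\mu=F_a(1)\ne0$ and
$$
X_+F=(1+D)z,\qquad z=e^x\big(bm-\tfrac12b^2+\tfrac12\mu m^2\big)\in\cB .
$$
Consider the $\tau$-integral $H=\int F_a=\int(bm+\mu m^2)$. By Proposition \ref{a3},
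$$
z^2H=2\mu(1+\mu)^2\int e^{2x}m^4 .
$$
By Lemmas \ref{m1} and \ref{m3} this is zero. So $\mu=0$ and $Q_+=m^2$. The reflection $(x,t)\to(-x,-t)$ gives $Q_-=-m^2$. As $D(ab)=(a-b)m$, we get $F=D(abm)+f$.

Integration by parts gives $\int e^xabm=\int e^{-x}a\,D(\frac12e^{2x}b^2)=\int\frac12e^xb^2m$, which is $zH$ by Proposition \ref{a3}. So $\int e^xf=\int e^xF+zH$ is a $\tau$-integral, and it vanishes by Lemma \ref{m3}. Thus $f$ is proportional to $(D+1)m^3$. Since $F(1)=0$, we have $f=0$, and we obtain \eqref{e6}.

\medskip
\textbf{Case 5: $p=q=1$, $\alpha=0$, $d\ge3$.} We show that this case, which contains all $d\ge4$, does not occur. The $\tau$-symmetries $Y_\pm=X_\pm F=e^{\pm x}Q_\pm(m,m_x)$ have degree $\nu\ge2$. Their commutator depends only on $m,m_x$ and has degree $2\nu-1>1$, so it is zero by Lemma \ref{m2}.

Consider the $\tau$-integral $\int Q_+$ and put $\gamma=\delta Q_+/\delta m$. Then $\gamma(1)=\nu Q_+(1)\ne0$. By Lemmas \ref{m1} and \ref{m3}, $\int\gamma Y_\pm=0$. By Proposition \ref{a1} this means that $Y_\pm$ are variational symmetries of the Lagrangian $Q_+$, so that
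$$
Y_\pm(\gamma)+(Y_\pm)_*^\dagger\gamma=0,\qquad \gamma Y_-=DR .
$$
The Noether integral $R(x,m,m_x)$ is non-zero, of weight $-1$ and degree $2\nu-1$.

Let $Y$ be either of $Y_\pm$, and write $Y_*=\xi D+\zeta$. The derivation $\mathbf Y=Y-\xi D$ is the contact vector field
$$
\mathbf Y=-\xi\,\partial_x+(Y-\xi m_x)\,\partial_m+(\partial_xY+\zeta m_x)\,\partial_{m_x}.
$$
As the flows commute, $Y(Y_\pm)=Y_*Y_\pm$. Hence $\mathbf YY_\pm=\zeta Y_\pm$, and $\mathbf Y$ annihilates $J=Y_+/Y_-$. Furthermore,
$$
D\,Y(R)=Y(\gamma Y_-)=\gamma\,Y_*Y_--(Y_*^\dagger\gamma)\,Y_-=D(\xi\gamma Y_-)=D(\xi DR).
$$
So $\mathbf YR$ is constant. It is homogeneous of positive degree, hence zero.

At $m=1$, $m_x=0$ the last two components of $\mathbf Y_\pm$ are $e^{\pm x}Q_\pm(1)\cdot(1,\pm1)$, so the two fields are independent near this point. In three-dimensional space their common integrals must then satisfy $dR\wedge dJ=0$. But $J$ has degree zero and weight two. So the value of $dR\wedge dJ$ on the fields $m\partial_m+m_x\partial_{m_x}$ and $\partial_x$ is $2(2\nu-1)RJ\neq0$. This contradiction completes the proof of Theorem \ref{t2}.

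\medskip
Under the assumptions of Corollary \ref{c1} the function $\omega$ is odd and has a pole, so it has both poles and Theorem \ref{t2} applies. Among the six equations only \eqref{e3} is not invariant under $(x,t)\to(-x,-t)$. The corollary follows.

\section{Proof of Theorem \ref{t3}}\label{p3}

The linear part of $\Phi$ at $u=1$ is $u_x+b_x$ in case (I) and twice this in case (II). This gives the dispersion law. We work with analytic functions on the jet space near $u=1$. Put $q=e^{-x}b^{1-\nu}$ and
$$
\begin{array}{llll}
\text{(I)}& A=e^{-x}\big(u+(\nu-1)u_x\big),& B=e^{-x}b^{1-2\nu},&\rho=-b^{\nu-1}\big(b+(\nu-1)b_x\big),\\[3pt]
\text{(II)}& A=e^{-x}\big(2u+(\nu-2)u_x\big),& B=e^{-2x}b^{2-\nu},&\rho=-b^{\nu-1}\big(2b+(\nu-2)b_x\big).
\end{array}
$$
Let $\xi$ be the coefficient of $b_x$ in $\Phi$, and let $\partial_t$ be the derivation $b\mapsto\Phi$ on functions of $x,b,b_x,\dots$. Put $\partial_y=\rho^{-1}D$ and $\hat\partial_t=\partial_t-\xi D$. Direct differentiation gives
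$$
\begin{array}{lllll}
\text{(I)}&\partial_yA=q,&\partial_yq=B,&\hat\partial_tq=A,&\hat\partial_tB=q,\\[3pt]
\text{(II)}&\partial_yA=q,&\partial_yB=q^2,&\hat\partial_tq=A,&\hat\partial_tB=A^2 .
\end{array}
$$
The commutator $[\hat\partial_t,\partial_y]$ is a multiple of $D$. It annihilates $q$ in case (I) and $B$ in case (II), so it is zero. Hence $dy=\rho\,(dx+\xi\,dt)$ is closed on solutions, and in the variables $y,t$ we have $A_{yt}=A$.

Put $q_j=\partial_y^jq$ and $q_{-1}=A$, so that $\hat\partial_tq_j=q_{j-1}$. Since $\nu\ne0$, the map $(x,b)\mapsto(q,B)$ is a locally invertible point transformation. So $A,q_0,q_1,\dots$, together with $B$ in case (II), are coordinates on the jet space. Define a derivation $\partial_N$ by $\partial_Nq_j=q_{j+N}$ for $j\ge-1$. In case (II), where $N$ is odd, put also
$$
\partial_NB=B_N=\sum_{i=0}^{N-1}(-1)^iq_iq_{N-1-i}.
$$
The sums telescope to give $\partial_yB_N=2qq_N$ and $\hat\partial_tB_N=2Aq_{N-1}$. So in both cases $\partial_N$ commutes with $\partial_y$ and $\hat\partial_t$.

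Let $\partial_\tau=\partial_N-\partial_N(x)D$. Its commutators with $D$ and $\partial_t$ are multiples of $D$ that annihilate $x$, so they vanish. The form $\nu e^{-x}(du-u_xdx)$ equals $dA-q\,dq/q_1$ in case (I) and $dA-dB/q$ in case (II). Evaluating it on $\partial_N$, we find $G=\partial_\tau u$:
\begin{equation}\label{GN}
\text{(I)}\quad G=\frac{e^x}{\nu}\Big(q_{N-1}-\frac{q\,q_N}{q_1}\Big),\qquad\qquad\text{(II)}\quad G=\frac{e^x}{\nu}\Big(q_{N-1}-\frac{B_N}{q}\Big).
\end{equation}
The function $G$ depends only on $b,\dots,D^{N-1}b$, and its derivative in the last variable is non-zero at $u=1$. It vanishes at $u=1$, where $q_j=e^{-x}$ in case (I) and $q_j=2^{-j}e^{-x}$ in case (II). Finally, $[\partial_\tau,\partial_t]b=0$ means that $G$ commutes with $(1-D)^{-1}\Phi$. So $G$ is a symmetry of order $N$, and the theorem is proved.

\section{Appendix: some facts about differential polynomials with exponential coefficients}

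We use the standard fact \cite{ol} that a differential polynomial with zero variational derivative is a total derivative, up to a constant in weight zero. The primitive can be chosen of the same weight and degree.

\begin{Proposition}\label{a1}
Let $P\in\cM$ have weight $s\ne0$ and degree $j$, with $j\ge2$ if $s=\pm1$. If $\int P=0$, then $P\in D\cM$. If moreover $P$ depends only on $x,m,m_x$, then it is proportional to $e^{sx}(D+s)m^j$.
\end{Proposition}

\begin{proof}
We have $\delta P/\delta u=(1-D^2)\,\delta P/\delta m$, and the kernel of $1-D^2$ is spanned by $e^{\pm x}$. So $\delta P/\delta m=0$. If $P$ has order at most one, its primitive has order zero and is proportional to $e^{sx}m^j$.
\end{proof}

\begin{Proposition}\label{a2}
Let $P,Q$ be non-zero differential polynomials with constant coefficients. If $\{e^{sx}P\eta^\alpha,\,e^{s'x}Q\eta^\beta\}=0$ for the bracket \eqref{dl}, then $\alpha s'=\beta s$. In particular, this is impossible if $\alpha,\beta>0$ and $s'\le0<s$.
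\end{Proposition}

\begin{proof}
The condition reads $(\alpha s'-\beta s)PQ=\beta\,Q\,DP-\alpha\,P\,DQ$. Grade monomials by the total number of derivatives. The lowest component of $PQ$ has smaller grade than every term on the right.
\end{proof}

\begin{Proposition}\label{a3}
Let $z$ be the derivation of $\cB$ with $z(b)=e^x(bm-\frac12b^2+\frac12\mu m^2)$. Put $H=\int(bm+\mu m^2)$ and $\varepsilon=\mu+\frac43\mu^2$. Then
$$
zH=\int e^x\big(\tfrac12b^2m+\mu bm^2+\varepsilon m^3\big),\qquad z^2H=2\mu(1+\mu)^2\int e^{2x}m^4 .
$$
\end{Proposition}

\begin{proof}
With $\xi=e^x(b+\mu m)$ and $W=\frac12b^2+\mu bm-\frac12\mu m^2$ we have $z(b)=\xi b_x+e^xW$ and $z(m)=\xi m_x+(1+\mu)e^xm^2$. Integrating by parts and using $b_x=m-b$, we get for any polynomial $P(b,m)$
\begin{gather*}
z\!\int\! e^{sx}P=\int e^{(s+1)x}\Big(WP_b+(1+\mu)m^2P_m-\big(sb+m+(s+1)\mu m\big)P-\mu m_xP\Big),\\
\int e^{sx}b^im^jm_x=-\frac1{j+1}\int e^{sx}\big((s-i)b^i+ib^{i-1}m\big)m^{j+1}.
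\end{gather*}
Take $s=0$ and $P=bm+\mu m^2$. The terms without $m_x$ add up to $\frac12b^2m+\mu bm^2+(\frac12\mu+\mu^2)m^3$, and the term with $m_x$ contributes $(\frac12\mu+\frac13\mu^2)m^3$. This gives $zH$.

Now take $s=1$ and $P=\frac12b^2m+\mu bm^2+\varepsilon m^3$. The two contributions are
$$
\big(\tfrac12\mu+\mu^2-\varepsilon\big)bm^3+\big((2+\mu)\varepsilon-\tfrac12\mu^2\big)m^4
\quad\text{and}\quad
\big(\tfrac12\mu+\tfrac13\mu^2\big)bm^3+\big(\tfrac13\mu^2+\tfrac12\mu\varepsilon\big)m^4 .
$$
Their sum is $2\mu(1+\mu)^2m^4$.
\end{proof}

\end{document}
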